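\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfl}{\mathfrak{l}}
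\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\geo}{\mathrm{geo}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Algebraic points on Shimura varieties of $\Gamma_0(p)$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study points of bounded degree on a Shimura variety of any dimension
with Iwahori level at $p$. Assuming the weak Bombieri--Lang conjecture,
a proof of which has recently been announced, we show that all these points
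are special once $p$ is large. The argument needs no moduli interpretation,
and it covers the Shimura varieties of type $E_7$ and of mixed type $D$.
If a factor of type $E_6$ occurs, we omit a set of primes of density zero.
As an application we obtain, under the same assumption, the uniform version
of the Rasmussen--Tamagawa conjecture in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

The modular curve $X_0(p)$ has a counterpart over every Shimura variety.
One expects that, for large $p$, its points over small number fields are all
explained by complex multiplication. The basic results of this kind concern curves.

\begin{thm}
\label{known}
(1) {\rm \cite[Theorem 7.1]{Ma}}
If $p>163$ is prime, every point of $X_0(p)(\Q)$ is a cusp.

(2) {\rm \cite[Theorem B]{Mo}, \cite[Theorem 1.3]{AM}}
Let $k$ be a quadratic field, other than the nine imaginary ones of class number one.
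For all large $p$, every point of $X_0(p)(k)$ is a cusp.
If $B$ is an indefinite quaternion division algebra over $\Q$, then for all large $p$
every $k$-rational point of the Shimura curve $M_0^B(p)$ is elliptic.
\end{thm}

The proofs classify the character by which the Galois group acts on the kernel
of an isogeny; see \cite{LV} for the general form of this method.
Such a character does not distinguish a CM point from a point congruent to it,
and the resulting bounds depend on $k$.
In order to treat all fields of a given degree, and varieties of any dimension,
we use the following statement.

\begin{conj}[weak Bombieri--Lang conjecture]
\label{BL}
Let $Y$ be a variety of general type and of positive dimension over a number field $k$.
Then $Y(k)$ is not Zariski dense in $Y$.
\end{conj}

OpenAI has announced a proof of the strong form of this conjecture,
as reported in \cite[\S 1]{LH}. We have not examined that proof, and we keep
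Conjecture \ref{BL} as an explicit hypothesis wherever it is needed.
Its use in uniformity problems goes back to \cite{CHM}.
Abramovich and V\'arilly-Alvarado \cite{AV} applied it to full level structures
on abelian varieties. The recent preprint \cite{SU} applies it to Serre's uniformity
question for elliptic curves, turning an isogeny of large degree into many
principal polarizations on an abelian surface.

Let $(G,X)$ be a Shimura datum in the sense of \cite{De}, with reflex field $E$.
For a compact open subgroup $K\subseteq G(\Af)$, let $\Sh_K$ be the canonical model
over $E$ of $G(\Q)\backslash X\times G(\Af)/K$ (see \cite{Mi}).
A point $[h,g]$ is \textit{special} if the Mumford--Tate group $\MT(h)$ is a torus.
Choose a multiple $N$ of $6$ and a reductive model $\cG$ of $G$ over $\Z[1/N]$ such that
$$K=K_N\times\prod_{p\nmid N}\cG(\Z_p).$$

\begin{defn}
For a prime $p\nmid N$, let $K_0(p)\subseteq K$ consist of the elements whose
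reduction modulo $p$ lies in a fixed Borel subgroup of $\cG_{\F_p}$.
We call $\Sh_0(p):=\Sh_{K_0(p)}$ the Shimura variety of $\Gamma_0(p)$-type.
\end{defn}

Let $E_G$ be the Galois extension of $\Q$ cut out by the Galois action on the
Dynkin diagram of $G$. Complex conjugation acts on this diagram as the opposition
involution, because $G^{\ad}_{\R}$ is an inner form of a compact group.
So $E_G$ is totally real or CM. Let $E_G^+$ be its maximal totally real subfield.
We can now state the main theorem.

\begin{thm}
\label{main}
Assume Conjecture \ref{BL}. For $d\geq 1$, let $\cN(d)$ be the set of primes
$p\nmid N$ such that $\Sh_0(p)$ has a non-special point over some number field
of degree at most $d$.

(1) If $G^{\ad}$ has no factor of type $E_6$, then $\cN(d)$ is finite.

(2) If $G^{\ad}$ has a factor of type $E_6$, then $\cN(d)$ has density zero.
It contains only finitely many $p$ such that the primes of $E_G^+$ above $p$ split in $E_G$.
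\end{thm}

\begin{rmk}
Special points do occur for infinitely many $p$ (Proposition \ref{exist}).
The proof is not effective. We expect $\cN(d)$ to be finite in case (2) as well,
but we have not proved this.
\end{rmk}

For abelian varieties, R\'emond \cite{Re} showed that a uniform bound for endomorphism
rings gives a uniform bound for isogenies. A general Shimura variety carries no known
family of motives, and we use instead a construction modelled on the
Hirzebruch--Zagier curves. Fix a totally real field $F$. From a point of $\Sh_0(p)$
we produce a point on the Shimura variety of $\Res_{F/\Q}G_F$, of a level independent
of $p$, by moving it at a single prime of $F$ above $p$. If the original point is not
special, we can arrange that $p$ divides the discriminant of the Mumford--Tate group
of the new point. On the other hand, Conjecture \ref{BL} bounds such discriminants.

Section \ref{galrep} recalls the Galois representation of a point.
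Sections \ref{cover} and \ref{MTgroups} prove the bound for discriminants.
They follow the plan used by Cadoret and Tamagawa \cite{CT} over curves;
for full level coverings, statements of general type are found in \cite{AV} and \cite{Br}.
The construction just described is made in Section \ref{basechange},
and Theorem \ref{main} is proved in Section \ref{classify}.
Sections \ref{ex}--\ref{apply} contain examples, consequences for Galois images
and Hecke orbits, and the application to the conjecture of Rasmussen and Tamagawa.

\vspace{5mm}
\noindent
{\bf Notation}

\vspace{1mm}
Number fields are subfields of $\C$, and $\Gal_k:=\Gal(\Qb/k)$.
A point of $\Sh_K$ has \textit{degree at most $d$} if it is rational over a field
$k\supseteq E$ with $[k:\Q]\leq d$.
For $h\in X$, the group $\MT(h)$ is the smallest $\Q$-subgroup of $G$ through which $h$
factors. It is connected and reductive. We put $\mfg:=\Lie G$.
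Suppose that $G$ is adjoint. We call $K$ \textit{small} if it is the product of a
subgroup $K_3\subseteq G(\Q_3)$ and a subgroup away from $3$, where $K_3$ preserves a lattice
$\Lambda_3\subseteq\mfg\otimes\Q_3$ and acts trivially on $\Lambda_3/3\Lambda_3$.
Every $K$ has a small subgroup of finite index. The integer $N$ is enlarged when convenient.

\section{Galois representations associated to points (generalities)}
\label{galrep}

In this section and the next, $G$ is adjoint and $K$ is small.
Then $K$ acts freely on the limit $\Sh$ of the $\Sh_{K'}$, whose set of complex points is
$G(\Q)\backslash X\times G(\Af)$. So $\Sh\to\Sh_K$ is a pro-\'etale $K$-torsor.
Let $x\in\Sh_K(k)$, and choose a representative $(h,g)$ of $x$. The equality
$$\sigma[h,g]=[h,g\rho_x(\sigma)]\quad\text{in }\Sh(\Qb)$$
defines a continuous homomorphism $\rho_x:\Gal_k\to K$.
For $p\nmid N$, write $\rho_{x,p}$ for its component at $p$, and
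$$\rhob_{x,p}:\Gal_k\longrightarrow\cG(\F_p)$$
for the reduction. The point $x$ lifts to $\Sh_0(p)(k)$ if and only if the image of
$\rhob_{x,p}$ lies in a Borel subgroup of $\cG_{\F_p}$.

The next lemma is standard (cf.\ \cite{UY}). We include a proof for the sake of the degree bound.

\begin{lem}
\label{inMT}
Put $M=\MT(h)$. There is an extension $k'/k$, of degree bounded in terms of $G$, such that
$\rho_x(\Gal_{k'})\subseteq g^{-1}M(\Af)g$.
\end{lem}

\begin{proof}
Let $X_M$ be the $M(\R)$-orbit of $h$. Let $k'$ be the composite of $k$ and the reflex
field of $(M,X_M)$. This reflex field lies in the splitting field of a maximal torus of $M$,
whose Galois group embeds in $\GL_r(\Z)$ with $r$ the rank of $G$. So $[k':k]$ is bounded.

Let $\sigma\in\Gal_{k'}$. By functoriality of canonical models, $\sigma[h,1]=[h',m]$
with $h'\in X_M$ and $m\in M(\Af)$. Hence $h'=\gamma h$ and $mg=\gamma g\rho_x(\sigma)$
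for some $\gamma\in G(\Q)$. As $\gamma M\gamma^{-1}=\MT(h')\subseteq M$,
the element $\gamma$ lies in the normalizer $M'$ of $M$.
The Lie algebra of $M'$ is the sum of those of $M$ and of its centralizer.
This centralizer fixes $h$, so it is compact over $\R$. Thus $(M'/M)(\R)$ is compact.

The image of $g\rho_x(\sigma)g^{-1}=\gamma^{-1}m$ in $(M'/M)(\Af)$ is rational and lies in
a compact subgroup. It therefore has finite order. In a faithful representation of $M'/M$,
its eigenvalues belong to the group generated by the eigenvalues of $\Ad(\rho_x(\sigma)_3)$.
So they are congruent to $1$ modulo $3$, and hence equal to $1$. This shows $\gamma\in M(\Q)$.
\end{proof}

\section{Coverings of general type}
\label{cover}

The results of this section are unconditional. For $e\geq 1$, let $\Conf_e$ be the variety
over $E$ of unordered $e$-tuples of distinct points of $\Sh_K$.
The torsor $\Sh\to\Sh_K$ induces a torsor over $\Conf_e$ under the wreath product
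$K\wr\mfS_e$, and so one under $K_3\wr\mfS_e$.

Let $Z$ be a smooth connected locally closed subvariety of $\Conf_{e,\C}$, with universal
covering $\widetilde Z$. There are an element $g=(g_i)\in G(\Af)^e$ and a holomorphic map
$\phi=(h_i):\widetilde Z\to X^e$ such that $u\in\widetilde Z$ lies over the tuple
$\{[h_i(u),g_i]\}$. The map $\phi$ is equivariant for a homomorphism
$$r:\pi_1(Z)\longrightarrow (G(\Q)\wr\mfS_e)\cap g(K\wr\mfS_e)g^{-1}.$$
Conjugating by the $3$-component of $g$, we identify the monodromy group of the
$K_3\wr\mfS_e$-torsor over $Z$ with the closure $\Pi^{\geo}$ of $r(\pi_1(Z))$ in $G(\Q_3)\wr\mfS_e$.

Let $N_Z\subseteq G^e$ be the identity component of the Zariski closure of $r(\pi_1(Z))$,
and let $M_Z$ be the Mumford--Tate group of $\phi(u)$ for very general $u$.
We use the following facts (\cite[Theorem 1]{An}, \cite[3.6--3.7]{Moo}):
the group $N_Z$ is semisimple and normal in $M_Z$, and $\phi(\widetilde Z)$ lies in one
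$N_Z(\R)^+$-orbit $\cD$, which is the Hermitian symmetric domain of $N_Z$.

Put $\mfn=\Lie N_Z$. Then $\Lie\Pi^{\geo}=\mfn\otimes\Q_3$. Indeed the left side is an ideal
by Zariski density. If it missed a simple factor, the monodromy would have finite image in that factor.

\begin{prop}
\label{gentype}
Let $H$ be a closed subgroup of $\Pi^{\geo}$ which is not open. Then there is an open subgroup
$U\supseteq H$ such that the corresponding covering $Z_U$ of $Z$ has a dominant rational map
to a variety of general type of positive dimension.
\end{prop}

We first prove a lemma on fixed points. By a \textit{rational factor} of $\mfn\otimes\Q_3$
we mean the $\Q_3$-span of a $\Q$-simple ideal of $\mfn$.

\begin{lem}
\label{fix}
Let $\mfn_1$ be a semisimple Lie algebra over $\Q$. Let $P$ be a compact open subgroup of
$\Aut(\mfn_1\otimes\Q_3)$ which permutes the rational factors. Let $H_1\subseteq P$ be a closed
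subgroup whose Lie algebra contains no rational factor.
Let $\gamma\in P\cap\Aut(\mfn_1)$, $\gamma\neq 1$.
Then the proportion of points of $P/U$ fixed by $\gamma$ tends to $0$ as the open subgroup
$U\supseteq H_1$ shrinks to $H_1$.
\end{lem}

\begin{proof}
This proportion is the Haar measure of $\{a\in P\mid a^{-1}\gamma a\in U\}$.
It tends to the measure of $\Omega=\{a\in P\mid a^{-1}\gamma a\in H_1\}$.
The set $\Omega$ is locally defined by analytic equations. So if it has positive measure,
it contains a coset $a_0V$ of an open subgroup.
Differentiating $a\mapsto a^{-1}\gamma a$, we find
$$a^{-1}(\gamma-1)(\mfn_1\otimes\Q_3)\subseteq\Lie H_1\qquad(a\in a_0V).$$
The sum of these subspaces is $V$-stable, so it is an ideal. It thus contains
$a_0^{-1}(\mathfrak{a}\otimes\Q_3)$, where $\mathfrak{a}\neq 0$ is the ideal of $\mfn_1$
generated by $(\gamma-1)\mfn_1$. Then $\Lie H_1$ contains a rational factor, contrary to the hypothesis.
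\end{proof}

\noindent
(Proof of Proposition \ref{gentype})

\textit{Step 1. Construction of a quotient $Y$ of $Z$.}
Write $\mfn=\mfn_0\oplus\mfn_1$, where $\mfn_0$ collects the rational factors contained in $\Lie H$.
Then $\mfn_1\neq 0$. The stabilizer of this decomposition in $\Pi^{\geo}$ is open and contains $H$.
Passing to the corresponding covering, we may assume that it is all of $\Pi^{\geo}$.
We get $\cD=\cD_0\times\cD_1$, a map $\phi_1:\widetilde Z\to\cD_1$, and a homomorphism
$r_1:\pi_1(Z)\to\Aut(\mfn_1)$ preserving a lattice.

The group $\Aut(\mfn_1)$ acts on $\cD_1$, which is the space of Cartan involutions of
$\mfn_1\otimes\R$. Let $\Gamma$ be the subgroup preserving the lattice and the complex structure.
It has a normal subgroup $\Gamma'$ of finite index which is a neat arithmetic subgroup of
the adjoint group of $\mfn_1$. Let $Z'\to Z$ be the covering defined by $r_1^{-1}(\Gamma')$,
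with group $\Delta\subseteq\Gamma/\Gamma'$.
The map $Z'\to\Gamma'\backslash\cD_1$ is algebraic by Borel's theorem \cite{Bo}.
Let $Y'$ be the Zariski closure of its image. Since $r_1$ has infinite image, $q:=\dim Y'$ is positive.

The group $\Delta$ acts faithfully on $Y'$. To see this, note that by countability of $\Gamma'$
an element acting trivially has a lift to $\Gamma$ which fixes $\phi_1(\widetilde Z)$ pointwise.
The elements of $\Gamma$ with this property form a finite group normalized by $r_1(\pi_1(Z))$.
By Zariski density they commute with all inner automorphisms of $\mfn_1$, so they are trivial.

Let $Y$ be a smooth dense open subset of $Y'/\Delta$ over which $Y'$ is \'etale.
The inverse image of $Y'$ in $\cD_1$ gives a covering of $Y$ with monodromy in $\Gamma$.
Its pull-back to an open subset of $Z$ has monodromy $r_1$.
Let $P\subseteq\Aut(\mfn_1\otimes\Q_3)$ be the closure of the monodromy group of $Y$,
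and let $H_1\subseteq P$ be the image of $H$. Lemma \ref{fix} applies to them.
It is enough to show that the covering $Y_U$ of $Y$ is of general type for some open subgroup
$U$ of $P$ containing $H_1$.

\textit{Step 2. A pluricanonical form on $Y$.}
Let $\overline Y$ be a smooth projective compactification of $Y$ with simple normal crossing
boundary $D$. Choose an effective ample divisor $A$ such that $A+D$ is base point free.
Let $f_1=1,f_2,\ldots,f_b\in\C(Y)$ be a basis of $H^0(\overline Y,\cO(A+D))$.

Let $W\to Y'$ be a resolution of singularities, and let $\overline W$ be a smooth compactification
of $W$ with normal crossing boundary $D_W$. The variety $W$ carries a polarized variation of
Hodge structure with generically immersive period map. For any such variety, the divisor
$K_{\overline W}+D_W$ is big (\cite{Zu}, \cite{BC}).
So there are $m_0\geq 1$ and a rational $m_0$-canonical form $\omega_0\neq 0$ such that every
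$f_j\omega_0$ is a section of $m_0(K_{\overline W}+D_W)$.
The product $\omega=\prod_{\delta\in\Delta}\delta^*\omega_0$ descends to a rational
$m$-canonical form on $Y$, where $m=m_0\cdot\sharp\Delta$.
Every divisorial valuation $v'$ of $\C(Y')$ satisfies
\begin{equation}
\label{upstairs}
\ord_{v'}\omega\geq
\begin{cases}
v'(A+D)&\text{if $v'$ has a center on $Y'$},\\
v'(A+D)-m&\text{in all cases}.
\end{cases}
\end{equation}

Let $v$ be a divisorial valuation of $\C(Y)$, with value group $\Z$.
Let $\gamma_v\in P\cap\Gamma$ be a local monodromy at $v$, and let $e_v\leq\infty$ be its order. Put
$$c(v):=\ord_v\omega+m-v(A).$$
If $w$ extends $v$ to a finite extension with ramification index $\varepsilon$, then
\begin{equation}
\label{hurwitz}
\ord_w\omega=\varepsilon\,c(v)+w(A)-m.
\end{equation}
Let $v'$ extend $v$ to $\C(Y')$, and suppose $e_v<\infty$. Since $\Gamma'$ is torsion-free,
$v'/v$ has ramification index $e_v$ and the monodromy at $v'$ is trivial.
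So, near a general point of the divisor of $v'$, the period map lifts to $\cD_1$.
It extends across the divisor, because $\cD_1$ is a bounded convex domain.
Hence $v'$ has a center on $Y'$. Now (\ref{upstairs}) and (\ref{hurwitz}) give, for every $v$,
\begin{equation}
\label{cv}
c(v)\geq v(D)+m/e_v.
\end{equation}
Applied to the prime divisors of $\overline Y$, this says that $\omega$ is a section of
$m(K_{\overline Y}+D)-A-D$. Therefore
$$c(v)\geq m\,a(v)+v(D),$$
where the integer $a(v)\geq 0$ is the log discrepancy of $v$ for the pair $(\overline Y,D)$.
The valuations with $a(v)=0$ are the monomial valuations at the strata of $D$.
Consequently $c(v)\geq 1$ for all $v$, and $c(v)\geq m$ except for finitely many monomial
valuations $v_1,\ldots,v_s$.

\textit{Step 3. Counting forms on $Y_U$.}
Blowing up strata of the boundary, we obtain a smooth compactification $Y_1\to\overline Y$
whose simple normal crossing boundary has components $D_1,\ldots,D_s$ defining $v_1,\ldots,v_s$.
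All the choices made so far are independent of $U$.
Let $\pi:\overline Y_U\to Y_1$ be the normalization of $Y_1$ in $Y_U$, of degree $n=[P:U]$.

Call a component of $\pi^{-1}(D_j)$ \textit{bad} if its ramification index $\varepsilon$ satisfies
$\varepsilon\,c(v_j)<m$. In that case $\varepsilon<m$, and $\gamma_{v_j}^{\varepsilon}\neq 1$ by (\ref{cv}).
By Abhyankar's lemma the components of $\pi^{-1}(D_j)$ are pairwise disjoint.
So the bad ones form an open and closed subscheme $R_j$ of the Cartier divisor $\pi^*D_j$.
Let $n_j$ be the degree of $R_j\to D_j$. Each sheet passing through a bad component is fixed
by the corresponding $\gamma_{v_j}^{\varepsilon}$. Lemma \ref{fix} therefore gives
\begin{equation}
\label{few}
n_j/n\longrightarrow 0\qquad\text{as $U$ shrinks to $H_1$}.
\end{equation}

For $l\geq 1$, let $V_l\subseteq H^0(\overline Y_U,\pi^*\cO(lA))$ be the space of sections
vanishing on $lmR_j$ for every $j$. View $f\in V_l$ as a rational function.
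For a divisorial valuation $w$ of $\C(Y_U)$ above $v$, formula (\ref{hurwitz}) gives
$$\ord_w(f\omega^l)=\bigl(w(f)+l\,w(A)\bigr)+l\bigl(\varepsilon\,c(v)-m\bigr).$$
The first term is non-negative. The second is negative only if $w$ is a bad component,
and then the first is at least $lm$. So $f\omega^l$ is a regular $lm$-canonical form on any
smooth projective model of $Y_U$.

It remains to estimate $\dim V_l$. Choose an ample divisor $A_1$ on $Y_1$ such that $A_1$,
$A_1-A$ and all $A_1+D_j$ are base point free. Then $(m+1)lA_1-(lA-iD_j)$ is base point free
for $0\leq i<lm$. So the number of conditions imposed by vanishing on $lmR_j$ is at most
$$\sum_{i=0}^{lm-1}h^0\bigl(R_j,\pi^*\cO(lA-iD_j)\bigr)
\leq lm\,h^0\bigl(R_j,\pi^*\cO((m+1)lA_1)\bigr).$$
By the asymptotic Riemann--Roch theorem,
$$\liminf_{l\to\infty}\frac{\dim V_l}{l^q}\geq
\frac{n\,(A^q)}{q!}-\frac{m(m+1)^{q-1}}{(q-1)!}\sum_{j=1}^s n_j\,(A_1^{q-1}\cdot D_j).$$
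By (\ref{few}) the right side is positive for small $U$. Then $Y_U$ is of general type.
\qed

\section{Mumford--Tate groups of points of bounded degree}
\label{MTgroups}

From here on we assume Conjecture \ref{BL}. Let $G$ be adjoint, and first let $K$ be small.
Let $Z\subseteq\Conf_e$ be a smooth geometrically connected locally closed subvariety over $E$.
Let $\Pi\supseteq\Pi^{\geo}$ be the arithmetic monodromy group of the $K_3\wr\mfS_e$-torsor over $Z$.
A point $z\in Z(E)$ gives a closed subgroup $\Pi_z\subseteq\Pi$, the image of $\Gal_E$.
It is defined up to conjugacy and satisfies $\Pi_z\Pi^{\geo}=\Pi$.

\begin{lem}
\label{open}
The points $z\in Z(E)$ for which $\Pi_z$ is not open in $\Pi$ are not Zariski dense in $Z$.
\end{lem}

\begin{proof}
Suppose that they are dense. As $Z$ has countably many closed subsets, we can choose a sequence
$z_n$ of such points which has only finitely many terms in each proper closed subset.
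Passing to a subsequence, we find a closed subgroup $H\subseteq\Pi$ with the following property:
for each open normal subgroup $V$, we have $\Pi_{z_n}V=HV$ for all large $n$.
In particular $H\Pi^{\geo}=\Pi$.

The Frattini subgroup of a compact $3$-adic Lie group is open (\cite[10.6]{Se}).
If $H$ were open, we could take $V$ inside its Frattini subgroup and get $\Pi_{z_n}=H$ for large $n$.
So $H$ is not open in $\Pi$, and $H\cap\Pi^{\geo}$ is not open in $\Pi^{\geo}$.
Let $U\supseteq H\cap\Pi^{\geo}$ be given by Proposition \ref{gentype}.
By compactness, $HV\cap\Pi^{\geo}\subseteq U$ for some $V$.

The covering $Z_{HV}$ is geometrically connected over $E$. Almost all $z_n$ lift to $Z_{HV}(E)$,
so this set is dense. But $Z_{HV}$ dominates over $\C$ a variety of general type of positive dimension.
Spreading out and specializing, we obtain such a dominant rational map over a number field.
This contradicts Conjecture \ref{BL}.
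\end{proof}

\begin{prop}
\label{finite}
Let $G$ be adjoint, let $K$ be any compact open subgroup, and let $d\geq 1$.
There are finitely many triples $(M_i,X_i,g_i)$, with $M_i$ a $\Q$-subgroup of $G$,
$X_i$ an $M_i(\R)^+$-orbit in $X$ and $g_i\in G(\Af)$, with the following property.
Every point of $\Sh_K$ of degree at most $d$ is of the form $[h,g_i]$ for some $i$,
with $h\in X_i$ and $\MT(h)=M_i$.
\end{prop}

\begin{proof}
After increasing $d$ we may assume that $K$ is small.
The $\Gal_E$-orbit of a point of degree at most $d$ is an $E$-point of some $\Conf_e$ with $e\leq d$.
We use noetherian induction on closed subsets of $\Conf_e$.
An irreducible variety with dense rational points is geometrically irreducible.
So by Lemma \ref{open} it suffices to treat the points $z\in Z(E)$ with $\Pi_z$ open, for one $Z$ as above.

Use the notation of Section \ref{cover}. Let $M_i$ and $N_i$ be the $i$-th projections of $M_Z$ and $N_Z$.
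All the $h_i(u)$ lie in one $N_i(\R)^+$-orbit, so their image in $M_i/N_i$ does not depend on $u$.
It follows that $\MT(h_i(u))\,N_i=M_i$ for every $u\in\widetilde Z$.

Now take $u$ above $z$, and compute $\Pi_z$ with the representative $(\phi(u),g)$.
By Lemma \ref{inMT}, an open subgroup of $\Pi_z$ lies in $\prod_i\MT(h_i(u))(\Q_3)$.
Since $\Pi_z$ is open in $\Pi$, this subgroup contains an open subgroup of $N_Z(\Q_3)$.
Hence $N_i\subseteq\MT(h_i(u))$, and so $\MT(h_i(u))=M_i$.
The members $[h_i(u),g_i]$ of $z$ thus have the required form.
\end{proof}

Fix a lattice $\Lambda\subseteq\mfg$ such that $\Lambda\otimes\widehat\Z$ is $K$-stable.
For a point $y=[h,g]$ of $\Sh_K$, put
$$\Lambda(y):=\Lie\MT(h)\cap\Ad(g)(\Lambda\otimes\widehat\Z).$$
Let $\delta(y)$ be the absolute value of the discriminant of the Killing form of $\mfg$ on this lattice.
It is a non-zero rational number, because $\MT(h)$ is reductive.
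It does not depend on the representative $(h,g)$. Proposition \ref{finite} gives the following.

\begin{cor}
\label{disc}
The function $\delta$ takes finitely many values on the points of degree at most $d$.
\end{cor}

\section{Base change to a totally real field}
\label{basechange}

Let $G$ be adjoint and $K$ small. Fix $d$, and fix a totally real Galois extension $F/\Q$
which is \textit{not cyclic}. Then at least two primes of $F$ lie above each unramified prime number.
In what follows, ``$p$ is large'' means that $p$ exceeds a bound depending only on
$(G,X)$, $K$, $d$ and $F$. For a prime $\mfp$ of $F$, let $\cO_{\mfp}$ be the ring of integers
of $F_{\mfp}$, and let $\kappa$ be its residue field.

By Proposition \ref{finite}, a point $x$ of degree at most $d$ can be written as $[h,g_i]$ with $\MT(h)=M_i$.
For large $p$, the $p$-component of each $g_i$ lies in $\cG(\Z_p)$, and we may replace it by $1$.
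We always use such a representative $(h,g)$, and we put
$$M:=\MT(h),\qquad \mfm_p:=(\Lie M\otimes\Q_p)\cap\Lie\cG_{\Z_p}.$$
The next proposition says that an integrality property of the Galois image is inherited
by the whole Mumford--Tate group.

\begin{prop}
\label{key}
Let $p$ be large and $\mfp\mid p$. Let $x\in\Sh_K(k)$ with $[k:\Q]\leq d$.
If $t\in G(F_{\mfp})$ satisfies
$t\,\rho_{x,p}(\Gal_k)\,t^{-1}\subseteq\cG(\cO_{\mfp})$, then
$$\Ad(t)\,\mfm_p\subseteq\Lie\cG_{\cO_{\mfp}}.$$
\end{prop}

\begin{proof}
Put $G'=\Res_{F/\Q}G_F$ and $X'=X^{[F:\Q]}$. Since $F$ is totally real, $(G',X')$ is an adjoint
Shimura datum, and the diagonal map $(G,X)\to(G',X')$ is a morphism of Shimura data.
Fix a compact open subgroup $K'\supseteq K$ of $G'(\Af)$ and a $K'$-stable lattice
$\Lambda'\subseteq\Lie G'$, both independent of $p$. For large $p$, their components at $p$ are
$\prod_{\mfp'\mid p}\cG(\cO_{\mfp'})$ and $\prod_{\mfp'\mid p}\Lie\cG_{\cO_{\mfp'}}$.

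Let $a\in G'(\Af)$ have component $t^{-1}$ at $\mfp$ and component $1$ at all other primes of $F$.
Consider the point
$$y:=[h,ga]\in\Sh_{K'}(G',X').$$
For $\sigma\in\Gal_k$ we have $\sigma y=[h,ga\cdot a^{-1}\rho_x(\sigma)a]$,
and $a^{-1}\rho_x(\sigma)a\in K'$ by the hypothesis. So $y$ is $k$-rational.
By Corollary \ref{disc} for $(G',X')$ and $K'$, the number $\delta(y)$ is a $p$-adic unit when $p$ is large.

The Mumford--Tate group of $h$ in $G'$ is the diagonal copy of $M$. The primes $\mfp'\neq\mfp$
above $p$, of which there is at least one, cut out the lattice $\mfm_p$ in $\Lie M\otimes\Q_p$. Hence
$$\Lambda'(y)\otimes\Z_p=\mfm_p\cap\Ad(t^{-1})\Lie\cG_{\cO_{\mfp}}.$$
The Killing form of $\Lie G'$ is integral on $\mfm_p$. So a proper sublattice of finite index
in $\mfm_p$ has discriminant divisible by $p$. We conclude that $\Lambda'(y)\otimes\Z_p=\mfm_p$.
\end{proof}

\section{Classification of Mumford--Tate groups}
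\label{classify}

We keep the setting of Section \ref{basechange}. A $\Gamma_0(p)$-structure is a condition
modulo $p$ only. For this reason we can apply Proposition \ref{key} only to elements $t$
coming from cocharacters which are minuscule on a suitable Levi subgroup.
The following condition guarantees that there are enough of them.
The Frobenius element of $\kappa$ acts on the Dynkin diagram of $\cG_{\kappa}$.
A vertex of a connected diagram is called \textit{special} if it has coefficient $1$ in the highest root.

\begin{defn}
\label{adm}
A prime $\mfp\nmid N$ of $F$ is \textit{admissible} if every non-empty Frobenius-stable subdiagram $J$
contains a non-empty Frobenius-stable set of vertices $I$ such that,
for each connected component $J_0$ of $J$, the set $I\cap J_0$ is empty or is one special vertex of $J_0$.
\end{defn}

\begin{lem}
\label{diagram}
The prime $\mfp$ is admissible in each of the following cases.

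(a) Frobenius acts trivially on the diagram.

(b) $F\supseteq E_G^+$, and $G$ has no factor of type $E_6$ or $A_{2r}$ with $r\geq 1$.
\end{lem}

\begin{proof}
The types $E_8$, $F_4$ and $G_2$ do not occur in a Shimura datum, nor as subdiagrams of the other types.
So every component $J_0$ of $J$ has a special vertex. This settles (a).

In case (b), Frobenius is the identity or the opposition involution.
If it moves $J_0$ or fixes $J_0$ pointwise, let $I$ be the orbit of a special vertex of $J_0$.
Otherwise it induces a non-trivial involution of $J_0$, and $J_0$ lies in a component of type
$A_{2r-1}$ or $D_{2r+1}$. In the first case $J_0$ is a symmetric chain with an odd number of vertices,
and we take its middle vertex. In the second case $J_0$ is a diagram $D_s$ with $s\geq 3$ containing
the two exchanged vertices, and we take the vertex $\alpha_1$ of $D_s$.
The chosen vertex is special and fixed by Frobenius.
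\end{proof}

\begin{thm}
\label{torus}
Let $p$ be large, and suppose that $F$ has an admissible prime $\mfp$ above $p$.
Let $x\in\Sh_K(k)$ with $[k:\Q]\leq d$. If the image of $\rhob_{x,p}$ lies in a Borel subgroup
of $\cG_{\kappa}$ defined over $\kappa$, then $M$ is a torus.
\end{thm}

\begin{proof}
By Lemma \ref{inMT}, we may enlarge $k$ and $d$ so that
$$\Gamma:=\rho_{x,p}(\Gal_k)\subseteq M(\Q_p)\cap\cG(\Z_p).$$
Put $\cO=\cO_{\mfp}$ and $\overline\mfm=\mfm_p\otimes\kappa$. For large $p$, the number $p$ is a uniformizer of $\cO$.
Since $M$ belongs to a finite list, we may also assume the following two properties.

(i) The centralizer $\cC$ of $\mfm_p$ in $\cG_{\cO}$ is smooth over $\cO$.

(ii) $\Lie\cG_{\kappa}$ is a semisimple $\overline\mfm$-module.

\noindent
Both follow by spreading out from characteristic zero. For (ii), note that $\ad(\Lie M)$
generates a semisimple associative $\Q$-algebra.

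\textit{Step 1. A Levi subgroup.}
Let $S$ be a maximal split torus of $\cC_{\kappa}$. By (i) it lifts to a split torus of $\cC$
(\cite[Exp.\ IX, 3.6 and 7.1]{SGA}). Let $\cL$ be the centralizer of this lift in $\cG_{\cO}$.
It is a reductive group scheme, and $L:=\cL_{\kappa}$ is a Levi subgroup of a parabolic subgroup defined over $\kappa$.
As $M$ is connected, the generic fiber of $\cC$ centralizes $M$. So
$$M_{F_{\mfp}}\subseteq\cL_{F_{\mfp}},\qquad\Gamma\subseteq\cL(\cO),\qquad\mfm_p\subseteq\Lie\cL.$$
It suffices to prove that $L$ is a torus. Suppose that it is not.

Let $\overline\Gamma\subseteq L(\kappa)$ be the reduction of $\Gamma$.
The Borel subgroups of $\cG_{\kappa}$ containing $\overline\Gamma$ form a complete variety.
It has a $\kappa$-point by hypothesis, and $S$ acts on it.
A split torus acting on a complete variety with a rational point fixes a rational point
(\cite[Proposition 15.2]{Bo2}). So some Borel subgroup over $\kappa$ contains both $\overline\Gamma$ and $S$.
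Its intersection $B_L$ with $L$ is a Borel subgroup of $L$ containing $\overline\Gamma$.

\textit{Step 2. A cocharacter.}
Let $T\subseteq B_L$ be a maximal torus over $\kappa$. Multiplying $B_L$ by the unipotent radical
of a $\kappa$-parabolic subgroup with Levi factor $L$, we get a Borel subgroup of $\cG_{\kappa}$.
With respect to it, the simple roots of $(L,B_L)$ form a non-empty Frobenius-stable subdiagram $J$.
Take $I\subseteq J$ as in Definition \ref{adm}, and let $\lambda$ be the sum of the fundamental coweights
indexed by $I$. Since $G$ is adjoint, $\lambda$ is a cocharacter of $T$, and it is defined over $\kappa$.
It pairs to $0$ or $1$ with each positive root of $L$, and it is not central in $L$.
It thus defines a grading
$$\Lie L=\mfl_{-1}\oplus\mfl_0\oplus\mfl_1,\qquad\mfl_1\neq 0.$$

Lift $\lambda$ to a cocharacter of $\cL$ over $\cO$, and put $t=\lambda(p)$.
Let $\mathcal P\subseteq\cL$ be the parabolic subgroup of non-negative weights.
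Let $\mathcal U^{+}$ and $\mathcal U^{-}$ be the unipotent subgroups of weights $1$ and $-1$.
They are vector groups, on which conjugation by $t$ is multiplication by $p$ and $p^{-1}$ respectively.

The reduction of any $\gamma\in\Gamma$ lies in $B_L\subseteq\mathcal P_{\kappa}$.
Since $\mathcal U^-\times\mathcal P\to\cL$ is an open immersion, we can write $\gamma=u^-b$ with
$b\in\mathcal P(\cO)$, $u^-\in\mathcal U^-(\cO)$ and $u^-\equiv 1\bmod p$. Hence $t\gamma t^{-1}\in\cL(\cO)$.
By Proposition \ref{key}, the weight $-1$ component of every element of $\mfm_p$ is divisible by $p$. That is,
\begin{equation}
\label{inpar}
\overline\mfm\subseteq\mfl_0\oplus\mfl_1.
\end{equation}

\textit{Step 3. The contradiction.}
Let $\xi=d\lambda(1)\in\mfl_0$. It acts on $\mfl_i$ as multiplication by $i$.
By (\ref{inpar}), we have $[\overline\mfm,\kappa\xi\oplus\mfl_1]\subseteq\mfl_1$.
By (ii), the submodule $\mfl_1$ of $\kappa\xi\oplus\mfl_1$ has a complement.
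So $\overline\mfm$ commutes with $\xi+\eta$ for some $\eta\in\mfl_1$.
We have $\xi+\eta=\Ad(u)\xi$, where $u\in\mathcal U^+(\kappa)$ corresponds to $-\eta$.
Therefore $\overline\mfm\subseteq\Ad(u)\mfl_0$.

It follows that the cocharacter $u\lambda u^{-1}$ of $L$ takes values in $\cC_{\kappa}$.
It is defined over $\kappa$ and commutes with $S$. By the maximality of $S$ it takes values in $S$,
so it is central in $L$. This contradicts the choice of $\lambda$.
\end{proof}

\noindent
(Proof of Theorem \ref{main})

A point is special if and only if its image on the adjoint Shimura variety is special.
The map $\cG\to\cG^{\ad}$ carries Borel subgroups to Borel subgroups. So we may assume that $G$ is adjoint.

Next we remove the factors of type $A_{2r}$. A $\Q$-simple factor of this type is
$G_1=\Res_{F_0/\Q}\PU(R,*)$. Here $F_0$ is totally real, and $R$ is a central simple algebra of degree $2r+1$
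over a CM quadratic extension of $F_0$, with an involution $*$ of the second kind (\cite[\S 26]{KMRT}).
Give $\mathrm{M}_2(R)$ the involution $(a_{ij})\mapsto(a_{ji}^*)$, and let $G_2$ be the corresponding group.
It has type $A_{4r+1}$. At each real place of $F_0$, the diagonal embedding $G_1\to G_2$ is
$\PU(a,b)\to\PU(2a,2b)$. So it is an embedding of Shimura data. It preserves Mumford--Tate groups
and does not change $E_G$.

For large $p$, this embedding carries a Borel subgroup over $\F_p$ into a Borel subgroup over $\F_p$.
Indeed it extends to $G_1\times\Res_{F_0/\Q}\PU(2)\to G_2$, which on each geometric factor is
$\PGL(V)\times\PGL(W)\to\PGL(V\otimes W)$ with $\dim W=2$.
Let $\nu$ be a cocharacter over $\F_p$ defining the given Borel subgroup, and let $\nu'$ be a regular
cocharacter over $\F_p$ of the second group. For large $n$, the cocharacter $n\nu+\nu'$ has distinct weights
on $V\otimes W$. The Borel subgroup which it defines has the required property.

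We may therefore assume that $G$ has no factor of type $A_{2r}$.
After increasing $d$, we may also assume that $K$ is small.
If $p\in\cN(d)$, there is then a non-special point $x\in\Sh_K(k)$ with $[k:\Q]\leq d$
such that the image of $\rhob_{x,p}$ lies in a Borel subgroup over $\F_p$.

(1) Take $F=E_G^+(\sqrt2,\sqrt3)$. By Lemma \ref{diagram} (b), all primes of $F$ above large $p$ are admissible.
So $\cN(d)$ is finite by Theorem \ref{torus}.

(2) Take the same $F$. If the primes of $E_G^+$ above $p$ split in $E_G$, then Lemma \ref{diagram} (a) applies,
and Theorem \ref{torus} gives the second assertion.

For the first assertion, put $m=[E_G:\Q]\geq 2$. For $r\geq 2$, take instead a totally real field $F$ with
$\Gal(F/\Q)\cong(\Z/m\Z)^r$. If $p$ has residue degree $m$ in $F$, then Lemma \ref{diagram} (a) applies again.
So $\cN(d)$ contains only finitely many such $p$. By the Chebotarev density theorem, the remaining primes have
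density at most $\sum_{l\mid m}l^{-r}$, where $l$ runs over the prime divisors of $m$.
Letting $r\to\infty$, we see that $\cN(d)$ has density zero.
\qed

\section{Examples of points on Shimura varieties of $\Gamma_0(p)$-type}
\label{ex}

The fields left out of Theorem \ref{known} (2) are fields of definition of CM points.
The same phenomenon governs the general case.

\begin{prop}
\label{exist}
Let $k\supseteq E$ be a number field.

(1) Assume Conjecture \ref{BL}. If $G^{\ad}$ has no factor of type $E_6$ and $\Sh_K(k)$ contains
no special point, then $\Sh_0(p)(k)=\emptyset$ for all large $p$.

(2) Let $G$ be adjoint and $K$ small. Suppose that $\Sh_K(k)$ contains a special point $x=[h,g]$,
and that $k$ contains the reflex field of $(\MT(h),h)$.
Then $\Sh_0(p)(k)\neq\emptyset$ for a set of primes $p$ of positive lower density.
\end{prop}

\begin{proof}
Part (1) follows from Theorem \ref{main}. In (2), the proof of Lemma \ref{inMT} allows $k'=k$.
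If $p$ is large and splits the torus $\MT(h)$, then the image of $\rhob_{x,p}$ lies in a split torus,
and so in a Borel subgroup over $\F_p$.
\end{proof}

Here are three cases of Theorem \ref{main} (1), all under Conjecture \ref{BL}.

$\bullet$ Let $G=B^{\times}$, with $B$ as in Theorem \ref{known}.
For $p$ large in terms of $B$ and $d$, every point of degree at most $d$ on $M_0^B(p)$ is a CM point.
No field has to be excluded.

$\bullet$ Let $G=\mathrm{GSp}_{2g}$. For $p$ large in terms of $g$ and $d$, a principally polarized
abelian variety $A$ of dimension $g$ over a field of degree at most $d$ has complex multiplication over $\Qb$
as soon as $A[p]$ has a Galois-stable complete isotropic flag.

$\bullet$ Let $G$ be $\Q$-simple of type $E_7$, or of type $D_n$ with $n\geq 5$ having real factors of both types
$\mathrm{SO}(2,2n-2)$ and $\mathrm{SO}^*(2n)$. These Shimura varieties are not of abelian type (\cite[2.3]{De}).
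The points of degree at most $d$ on $\Sh_0(p)$ are nevertheless special for all large $p$.

\section{Consequences for Galois images and Hecke orbits}
\label{galim}

For Hodge generic points, the method also excludes certain maximal subgroups.
No restriction on the type of $G$ is needed in this section.

\begin{thm}
Assume Conjecture \ref{BL}. Let $G$ be adjoint, let $K$ be small, and let $d\geq 1$.
There is a constant $C$ such that the following hold for every point $x=[h,g]\in\Sh_K(k)$ with $[k:\Q]\leq d$.

(1) If $\MT(h)=G$ and $p>C$, then the image of $\rhob_{x,p}$ lies in no proper parabolic subgroup
of $\cG_{\F_p}$ with abelian unipotent radical.

(2) The Hecke orbit $\{[h,g']\mid g'\in G(\Af)\}$ contains at most $C$ points of degree at most $d$.
\end{thm}

\begin{proof}
(1) Such a subgroup $P$ is defined by a non-zero minuscule cocharacter $\lambda$ over $\F_p$.
Take $F=\Q(\sqrt2,\sqrt3)$, and argue as in Step 2 of the proof of Theorem \ref{torus}, with $\cL=\cG_{\cO}$.
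If $P$ contained the image, then (\ref{inpar}) would give $\Lie\cG_{\F_p}\subseteq\Lie P$, which is false.

(2) Let $x'$ be a point of degree at most $d$ in the Hecke orbit.
Apply Proposition \ref{finite} to $G\times G$ and the degree $d^2$.
The pair $(x,x')$ lies on one of finitely many special subvarieties $S_i$, the images of $X_i\times\{g_i\}$.
The corresponding $M_i$ is conjugate to the diagonal copy of $\MT(h)$.
So the first projection is injective on $M_i$ and on $X_i$.
The morphism $S_i\to\Sh_K$ then has countable fibers, so it is quasi-finite.
The cardinality of its fibers is therefore bounded.
\end{proof}

\begin{rmk}
Our argument says nothing about a subgroup of $\cG(\F_p)$ which lies in no proper parabolic subgroup
over $\overline{\F}_p$. So it does not give a uniform bound for the index of the Galois image.
\end{rmk}

\section{Application to a uniform finiteness conjecture on abelian varieties}
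\label{apply}

Let $\sA(k,g,p)$ be the set of isomorphism classes of $g$-dimensional abelian varieties $A$ over $k$
such that $k(A[p^{\infty}])$ is a pro-$p$ extension of $k(\mu_p)$ unramified outside $p$.
Rasmussen and Tamagawa \cite{RT1} conjectured that this set is empty for large $p$.
Arai and Momose \cite{AM} proved this for abelian surfaces with quaternionic multiplication
over an imaginary quadratic field of class number at least two.
A stronger form was proposed later.

\begin{conj}[\cite{RT2}]
\label{RT}
For $g,d\geq 1$ there is a constant $C(g,d)$ such that $\sA(k,g,p)=\emptyset$
whenever $[k:\Q]\leq d$ and $p>C(g,d)$.
\end{conj}

It is proved in \cite{RT2} for fields of odd degree under the generalized Riemann hypothesis.
We also have the following unconditional result.

\begin{thm}[\cite{Lo}]
\label{CM}
Conjecture \ref{RT} holds when restricted to abelian varieties with complex multiplication.
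\end{thm}

Theorem \ref{main} reduces the general case to this one.

\begin{thm}
Conjecture \ref{BL} implies Conjecture \ref{RT}.
\end{thm}

\begin{proof}
Let $[A]\in\sA(k,g,p)$ with $[k:\Q]\leq d$.
The image of $\Gal_k$ in $\GL(A[p])$ has a normal $p$-subgroup whose quotient is cyclic of order dividing $p-1$.
So all composition factors of $A[p]$ have dimension one over $\F_p$.
The same holds for $A'=(A\times A^{\vee})^4$, which has a principal polarization over $k$ by Zarhin's trick \cite{Za}.

Choose a Galois-stable line $W\subseteq A'[p]$, pass to $W^{\perp}/W$, and repeat.
This gives a Galois-stable complete isotropic flag in $A'[p]$, and hence a $k$-point of $\Sh_0(p)$ for $\mathrm{GSp}_{16g}$.
If $p$ is large in terms of $g$ and $d$, this point is special by Theorem \ref{main} (1).
Thus $A$ has complex multiplication over $\Qb$.
All its endomorphisms are defined over $k'=k(A[3])$. This field has degree bounded in terms of $g$ and $d$,
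and $[A_{k'}]\in\sA(k',g,p)$. Theorem \ref{CM} now bounds $p$.
\end{proof}

\end{document}
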